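\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Stable synchronized bursts at arbitrarily weak coupling in networks of spiking neuronal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that excitatory synapses can turn nonidentical, tonically spiking Rulkov maps into synchronized bursters, an effect previously known from simulations. For any prescribed number of spikes per burst and every sufficiently weak coupling, there are intervals of neuronal parameters for which the network has an asymptotically stable bursting orbit. The same intervals serve all bipartite graphs, of any size, and an analogous result holds for graphs of large degree. On bipartite graphs, bursts of two and three spikes occur with all parameters drawn from a single interval. The bursts end through a drift of spike timing and need no slow adaptation. For connected graphs of bounded degree we also give an explicit, size-independent condition under which one mistimed spike starts prolonged rapid firing.
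\end{abstract}

\maketitle

Coordinated firing accompanies many functions of the nervous system, and bursts of spikes are thought to be especially reliable signals \cite{neuro}. It is therefore important to know when a population can burst although none of its members does so alone.

Coupling-induced bursts were found in models of two electrically coupled cells \cite{sherman}. Ivanchenko, Osipov, Shalfeev and Kurths \cite{iosk} observed them in simulations of large networks of nonidentical Rulkov maps \cite{rulkov}. Above a critical coupling, neighbours re-excite one another and synchronous spiking breaks down. At still stronger coupling the resulting bursts synchronize. Gutkin \emph{et al.} \cite{gutkin} had shown in other models that asynchrony sustains excitatory activity and synchrony extinguishes it.

The mathematical theory is more limited. Synaptically coupled pairs have been studied by fast--slow decomposition and return maps \cite{pairs}, and Rubin \cite{rubin} proved bursting for a pair in a singular limit. For larger networks there are mean-field descriptions of globally coupled adapting neurons \cite{ferrara} and numerical studies of small circuits \cite{pusuluri}. We know of no proof of synchronized bursting for the model of Ref.~\cite{iosk}, even on a chain.

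In this Letter we give such a proof for synaptic coupling, with constants independent of the network size. It shows that bursts of any length exist at arbitrarily weak coupling, provided the neurons are close enough to their firing threshold and the slow variable is slow enough. We use the quadratic normal form of a type I neuron \cite{qif} and the reduction of cluster states by equitable partitions \cite{clusters}. We also use the robustness of discrete-time spike patterns that avoid the threshold \cite{cessac}. The main new step is the construction of self-terminating bursts that are compatible with tonic spiking of the isolated neurons.

On an undirected graph without isolated vertices, we consider
\begin{equation}\label{model}
\begin{aligned}
x_j^{k+1}&=f(x_j^k,x_j^{k-1},y_j^k)+\varepsilon s_j^k(1-x_j^k),\\
y_j^{k+1}&=y_j^k+\mu\,[\varsigma_j-1-x_j^k+\varepsilon s_j^k(1-x_j^k)].
\end{aligned}
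\end{equation}
Here $f(x,\tilde x,y)$ equals $\alpha/(1-x)+y$ if $x\le0$. It equals $\alpha+y$ if $0<x<\alpha+y$ and $\tilde x\le0$, and $-1$ otherwise. A neuron is \emph{active} when $x>0$, and $s_j^k$ is the fraction of active neighbours of $j$. A spike is a maximal run of active iterations, from its \emph{onset} to its \emph{end}. Throughout, $9/4\le\alpha<4$. The value in Ref.~\cite{iosk} is $\alpha=3.5$.

The substitution $x=1-\sqrt\alpha+\sqrt\alpha\,v$, $y=1-2\sqrt\alpha+\sqrt\alpha\,w$, $\varsigma=2-\sqrt\alpha+\sqrt\alpha\,\delta$ gives
\begin{equation}\label{vw}
\begin{aligned}
v^{k+1}&=h^k+\varepsilon s^k(1-v^k),\\
w^{k+1}&=w^k+\mu\,[\delta-v^k+\varepsilon s^k(1-v^k)].
\end{aligned}
\end{equation}
The three branches of $h$ are $v/(1-v)+w$, the peak $P+w$, and the reset $-1/\rho$. Activity means $v>v_0=1/\tau_0$, where
\[
P=\sqrt\alpha-1,\quad \rho=\frac{\sqrt\alpha}{2-\sqrt\alpha},\quad \tau_0=\frac{\sqrt\alpha}{\sqrt\alpha-1}.
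\]
Our range of $\alpha$ ensures $P\ge1/2$ and $\rho\ge\tau_0$. For small $\delta>0$ and sufficiently small $\mu$, an isolated neuron fires single, widely spaced spikes \cite{rulkov}. We verify this after Lemma~2.

A \emph{$(\phi,\eta)$-colouring} divides the neurons into classes $A$ and $B$ so that each neuron $j$ has a fraction $\phi_j\in[\phi-\eta,\phi+\eta]$ of its neighbours in the other class. Fix any $Q>1$. An \emph{$n$-bursting orbit} is a periodic orbit made of bursts and pauses with the following properties. In each burst the classes fire in the order $A,B,A,\dots,A$, so that every $A$ neuron fires $n+1$ times and every $B$ neuron $n$ times. No neuron fires in a pause, and every pause is at least $Q$ times longer than every burst.

On such an orbit all neurons have the same burst frequency $\Omega$, while their spike frequencies are $(n+1)\Omega$ and $n\Omega$. Equal burst frequencies with unequal spike frequencies are the signature of synchronized bursting used in Ref.~\cite{iosk}.

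\textbf{Theorem 1.} (a) \emph{Let $n\ge2$ and $0<\phi\le1$. For every sufficiently small $\varepsilon>0$ there are $\eta,\mu_0>0$ and open intervals $J_A,J_B\subset(2-\sqrt\alpha,\infty)$ with the following property. Take any graph with a $(\phi,\eta)$-colouring, any $\varsigma_j\in J_A$ on $A$ and $\varsigma_j\in J_B$ on $B$, and any $0<\mu<\mu_0$. Then (\ref{model}) has an asymptotically stable $n$-bursting orbit. It attracts a ball in the maximum norm whose radius is independent of the graph.}

(b) \emph{Let $n=2$ and $\phi=1$, and suppose that $\rho-\tau_0$ is not an integer. Then there are arbitrarily small $\varepsilon$ for which the same conclusion holds with $J_A=J_B$.}

For $\alpha=3.5$ we have $\rho-\tau_0=12.33\ldots$. Part (b) therefore applies to a chain of any length with the $\varsigma_j$ drawn at random from one interval.

The second result concerns stronger coupling and requires no colouring. Put
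\[
Z=2/\sqrt\alpha+\varepsilon\max\{0,\sqrt\alpha-2+\varepsilon/\sqrt\alpha\}.
\]

\textbf{Theorem 2.} \emph{Let the graph be connected with degrees at most $K$, and let}
\begin{equation}\label{echo}
K(Z-1)/Z^2<\varepsilon<v_0 .
\end{equation}
\emph{There are $\nu,D,c_0>0$, depending only on $\alpha,\varepsilon,K$, with the following property. Suppose that $|\delta_j|\le1$, $x_j^0\in[-1,0]$ and $|w_j^0|\le\nu/2$ for all $j$. Suppose that neuron $i$ ends a spike at time $k_0$ and one of its neighbours does not. Then each neuron at distance $d$ from $i$ ends a spike in every window of $D$ iterations contained in $(k_0+4dD,\;c_0/\mu]$.}

Thus an early mismatch produces trains of order $1/\mu$ rapid spikes, which spread at a speed bounded below. For $\alpha=3.5$ and $\varepsilon\le0.24$, condition (\ref{echo}) holds when $\varepsilon>0.0605K$. For arbitrary $K$ it holds when $0<\varepsilon<\min\{1/2,2/K\}$ and $\alpha$ is close enough to $4$.

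We now explain the bursts of Theorem~1. Class $A$ fires spontaneously, class $B$ answers, and $A$ answers in turn. The delay of $B$ grows at each round, so its next input finds it less recovered, until it fails to respond. To make this precise we first freeze the slow variables.

The \emph{frozen system} has $\mu=0$ and one representative of each class, with constants $w_A,w_B$. Its inputs are $s=\phi\chi_{\rm other}+(1-\phi)\chi_{\rm own}$, where $\chi$ is the indicator of activity. We call a periodic orbit \emph{regular} if three conditions hold:
\begin{itemize}
\item $v$ never equals $v_0$;
\item each spike lasts two iterations and starts below $P+w$;
\item with the inputs held fixed, each class has a return map of its reset value whose derivative is less than $1$ in modulus.
\end{itemize}

\textbf{Lemma 1.} \emph{Let $\varepsilon$ be small. Suppose the frozen system has a regular $n$-bursting orbit, with small $w_A,w_B$, on which $h$ has positive averages $\delta_A,\delta_B$. Then the conclusion of Theorem~1 holds for intervals centred at $2-\sqrt\alpha+\sqrt\alpha\,\delta_{A,B}$.}

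\emph{Proof.} Let $\Pi$ be the period. A neuron whose neighbours follow the given activity pattern receives $s=\phi_j\chi_{\rm other}+(1-\phi_j)\chi_{\rm own}$. We may treat it as a single driven map with prescribed branches of $h$. Its period map, taken from a reset, is smooth and has the form
\[
\begin{aligned}
v&\mapsto V(v,w)+O(\mu),\\
w&\mapsto w+\mu\,[\Pi\delta_j-H(v,w)+O(\mu)].
\end{aligned}
\]
Since $|V_v|<1$, the equation $V=v$ defines $\bar v(w)$. By (\ref{vw}), $\bar H(w)=H(\bar v(w),w)$ is the sum of $h$ over a period.

We claim that $\bar H'>0$. Denote derivatives in $w$ by a prime, and suppose that $v'\ge-\varepsilon$ at a reset. On the first branch,
\[
h'=1+\frac{v'}{(1-v)^2},\qquad (v^{k+1})'=h'-\varepsilon s v'.
\]
The reset value is negative, and $(1-v)^{-2}>\varepsilon$ on this branch. Hence both derivatives are positive from the first step after the reset until the next onset. At the peak, $h'=1$ and $v'\le1$. At the following reset, $h'=0$ and again $v'\ge-\varepsilon$. The derivative of the periodic orbit is the attracting fixed point of this affine recursion, so it obeys the same inequalities. This proves the claim.

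At $\mu=0$ the equations $V=v$, $H=\Pi\delta_j$ have Jacobian $(1-V_v)\bar H'\ne0$. The implicit function theorem gives a fixed point for all nearby $(\delta_j,\phi_j,\mu)$. Its multipliers are $V_v+O(\mu)$ and $1-\mu\bar H'+O(\mu^2)$, so it is attracting for small $\mu>0$.

Fix such a $\mu$. By regularity and compactness of the parameter range, these fixed points attract neighbourhoods of a common radius, on which the prescribed branches are the true ones. Start each neuron in its neighbourhood. By induction on $k$, all neurons follow the pattern and so supply the assumed inputs. No constant involves the graph. $\square$

To find regular orbits we solve the first branch exactly. Put $2\cos\theta=2-w$ and $g(k)=\sin\theta\cot\theta k$. An iteration without input advances
\begin{equation}\label{free}
v=w/2-g(k)
\end{equation}
from $k$ to $k+1$. For $w<0$ we have $\theta=i\beta$. There is then a stable \emph{rest point} $w/2-\sinh\beta$ and an unstable \emph{threshold point} $w/2+\sinh\beta$. The orbits between them are
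\begin{equation}\label{between}
v=w/2-\sinh\beta\,\tanh\beta(k-k_*).
\end{equation}

These formulas interpolate the motion for real $k$. The \emph{real latency} $\lambda$ is the time at which the interpolated orbit reaches $v_0$. It is counted from the onset of the last incoming spike, or from the neuron's own last onset if there has been no input. The actual latency is $\ell=\lfloor\lambda\rfloor+1$.

Set $\kappa=2\varepsilon\phi$, $v=\kappa U$, $w=\kappa^2W$ and $t=\kappa k$. The \emph{limit neuron} obeys
\begin{equation}\label{limit}
\dot U=U^2+W .
\end{equation}
It fires at $U=+\infty$, restarts from $-\infty$, and jumps by $1$ at each spike of the other class.

\textbf{Lemma 2.} \emph{Consider one interspike interval with reset value $r=-1/\rho+O(\kappa)$. Let $W$ and the scaled input times range over a compact set on which the limit neuron fires in finite time. Assume that the inputs are separated from one another and from its own spikes. Then, uniformly as $\kappa\to0$:}

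(i) \emph{$\kappa\lambda$ is analytic in $\kappa$, $W$, $r$ and the scaled input times, and equals the limit latency at $\kappa=0$. Moreover $\partial_r\lambda=O(1)$, and $-\partial_W\lambda$ lies between two positive multiples of $1/\kappa$.}

(ii) \emph{The sum of $h$ over the interval is}
\begin{equation}\label{sum}
c+{\rm p.v.}\!\int U\,dt+o(1),\qquad P\le c\le{\rm const},
\end{equation}
\emph{where the principal value uses equal cutoffs at the two spikes.}

\emph{Proof.} By (\ref{free}) and (\ref{between}), $\tilde U=(v-w/2)/\kappa$ follows the flow
\[
d\tilde U/dt=(\theta/\sin\theta)\,(\tilde U^2+W-\kappa^2W^2/4).
\]
This flow is analytic in $\kappa$ and $W$, and it crosses infinity transversally in the coordinate $1/\tilde U$. The reset and the onset lie at $1/\tilde U=\kappa/(r-w/2)$ and $\kappa/(v_0-w/2)$. An iteration with input is
\[
U\mapsto U/(1-\kappa U)+\kappa W+(1-\kappa U)/2,
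\]
so two of them give the unit jump at $\kappa=0$. Analyticity and the bound on $\partial_r\lambda$ follow. In the limit, $\partial_WU$ obeys a linear equation with forcing $1$ and is unchanged by the jumps. The firing time therefore has a strictly negative $W$-derivative, which proves (i).

For (ii), the input terms sum to $O(\kappa)$, so we may sum $v$ in place of $h$. Let $1/\tau$ be the value at the onset. Then $1/(P+w)<\tau<\tau_0\le\rho$. Fix a small $\gamma>0$. By (\ref{free}), the first $\gamma/\kappa$ values from the reset are $-1/(\rho+i)$, and the last $\gamma/\kappa$ values up to the onset are $1/(\tau+i)$. The summed error is $O(\gamma^2)+o(1)$. The peak adds $P+o(1)$, and the remaining terms form a Riemann sum. Letting $\kappa\to0$ and then $\gamma\to0$ gives (\ref{sum}) with
\[
c=P+\sum_{i\ge0}\Big(\frac1{\tau+i}-\frac1{\rho+i}\Big).\qquad\square
\]

For an isolated neuron, apply the lemma with $\kappa=\sqrt w$ and $W=1$. The interspike interval is $\pi/\sqrt w+O(1)$ and the principal value vanishes. For small fixed $\delta>0$ and sufficiently small $\mu$, one cycle changes $w$ by approximately $\mu(\pi\delta/\sqrt w-c)$. This traps $\sqrt w$ between two positive multiples of $\delta$. All intervals are then of order $1/\delta$, so the isolated neuron spikes tonically.

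We next construct the burst for limit neurons. Put $S(t)=\sin(\sqrt Wt)/\sqrt W$ and $G=\dot S/S$. A time $t$ after its spike, a neuron has $U=-G(t)$. A neuron with $U=G(t')$ fires a time $t'$ later. Hence an input arriving at time $t$ is answered after a latency $t'$, where
\begin{equation}\label{response}
G(t)+G(t')=1,\qquad {\rm p.v.}\!\int U\,dt=\ln\frac{S(t')}{S(t)}.
\end{equation}

Take $W_A=0$ and $W_B=-b^2$, so that $G_A=1/t$ and $G_B=b\coth bt$. Let $B$ be at rest, $U=-b$, when $A$ first fires. The successive latencies $t_1,t_2,\dots$ of $B,A,\dots$ satisfy
\begin{equation}\label{chain}
\begin{aligned}
G_B(t_1)&=1-b,\\
G_A(t_{2i-1})+G_A(t_{2i})&=1,\\
G_B(t_{2i})+G_B(t_{2i+1})&=1 .
\end{aligned}
\end{equation}
The values of $B$ just after its inputs are $p_0=1-b$ and $p_i=1-G_B(t_{2i})$. It responds exactly when $p_i>b$. Class $A$ always responds, because $1/t_{2i+1}<p_i<1$.

\textbf{Lemma 3.} \emph{For each $n$ there is $b_n>0$ at which $p_0,\dots,p_{n-1}>b$ and $p_n=b$. The difference $p_n-b$ changes sign at $b_n$. At this value $t_{2n+1-i}=t_i$.}

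\emph{Proof.} The function $G_B$ decreases in $t$ and increases in $b$. By (\ref{chain}), $p_{i+1}$ therefore increases with $p_i$ and decreases with $b$. The bound $G_B(t)\le1/t+b$ gives $p_{i+1}\ge p_i-2b$.

Start with $b_0=1/2$ and argue by induction. On $(0,b_{n-1})$ the function $p_n-b$ is continuous and strictly decreasing, and it is positive near $0$. As $b\uparrow b_{n-1}$ we have $t_{2n-1}\to\infty$ and $t_{2n}\to1$, so $p_n\to1-b\coth b<0$. There is thus a unique root $b_n$.

At the root, $G_B(t_{2n})=1-b=G_B(t_1)$. Each relation in (\ref{chain}) between two latencies is symmetric in them, and the reversal symmetry follows. $\square$

The symmetry has two consequences. First, the logarithms in (\ref{response}) cancel when summed over the burst, for each class. Second, let $u$ be the value of $B$ just before the burst, so that $G_B(t_1)=1+u$. Differentiating (\ref{chain}) gives $dp_n/du=1$ at $u=-b_n$, since the factors cancel in symmetric pairs.

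\emph{Proof of Theorem 1(a).} Take $W_A=(\pi/T)^2$ with $T$ large, so that $A$ fires spontaneously after a pause $T$. During the pause, $(b+U)/(b-U)$ decays as $e^{-2bt}$ for class $B$. Let $a$ be the small positive root of
\[
a^2=(2b-a)(b-a)e^{-2bT}.
\]
Then the pause carries $U=b-2a$ to $U=-b+a$. By the sign change in Lemma~3, we can choose $b$, tending to $b_n$ as $T\to\infty$, so that the burst carries $-b+a$ to $b-2a$. This is a periodic orbit of the limit system.

Since $d\ln(b^2-U^2)/dt=2U$, the integral of $U$ over the pause tends to $-\frac12\ln2$ for class $B$. The derivative of the pause map tends to $1/2$, and so does that of the complete return map of $u$. Up to errors that vanish as $T\to\infty$, the expressions (\ref{sum}) for one burst and one pause add up to at least
\begin{equation}\label{positive}
(n+1)P\ \text{ for }A,\qquad nP-\tfrac12\ln2\ \text{ for }B.
\end{equation}
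Both numbers are positive. Fix $T$ so large that these sums are positive, the return map is contracting, and the pause exceeds $2Q$ burst durations.

A small closed interval around the fixed point is mapped into its own interior. This remains true for $W_A,W_B$ in small fixed intervals. By Lemma~2 it remains true for the frozen system with small $\kappa$, since rounding changes each scaled latency by $O(\kappa)$. Trajectories starting there burst forever in the required way, and the averages of $h$ are positive.

It remains to find a regular periodic orbit among them. Spikes of the two classes are separated by order $1/\kappa$ iterations. Each spike therefore starts below $P+w$ and lasts two iterations. If $v_1$ is its onset value and $\tilde\varepsilon=\varepsilon(1-\phi)$, its reset value is
\begin{equation}\label{reset}
r=-1/\rho+\tilde\varepsilon\,[1-P-w-\tilde\varepsilon(1-v_1)].
\end{equation}
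Thus $r=r_0+O(\kappa^2)$, where $r_0=-1/\rho+\tilde\varepsilon(1-P)$.

Compute all real latencies with $r_0$ in place of $r$. The spontaneous latency of $A$ depends only on $W_A$. Each other latency depends on the neuron's own $W$ and on the preceding integer latency. For the first response of $B$, the relevant integers are the last latency of the previous burst and the length of the pause, which is fixed once $W_A$ is chosen.

Only $O(1/\kappa)$ functions of $W$ arise in this way. By Lemma~2(i), each is within $\kappa^{3/2}$ of an integer on a set of measure $O(\kappa^{3/2})$. The union of these sets has measure $O(\kappa^{1/2})$. Choose first $W_A$ and then $W_B$ outside it.

Restoring the true reset values changes the real latencies by $O(\kappa^2)$. Their integer parts are unchanged, and $v$ never equals $v_0$. The last integer latency of one burst now determines the timing of the next burst. It takes finitely many values, so some sequence of bursts repeats periodically.

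Along this sequence each reset depends on the previous one with derivative $O(\kappa^2)$, by (\ref{reset}) and Lemma~2(i). The return map of each class is therefore a contraction of an interval $|r-r_0|\le C\kappa^2$. The two fixed points give a regular orbit, and Lemma~1 completes the proof. $\square$

To obtain a common parameter interval we must arrange $\delta_A=\delta_B$. We do this by letting $B$ spend an adjustable part of the pause near its threshold point. The difficulty is that latencies are integers, so the last input might always miss that point.

\emph{Proof of Theorem 1(b).} Here $\kappa=2\varepsilon$ and every reset equals $-1/\rho$. First take $w_A=0$ and $w_B=-\kappa^2b^2$, with $b$ near $b_2$ and $B$ initially at rest. Let $\ell_1,\dots,\ell_4$ be the latencies and $\lambda_1,\dots,\lambda_4$ their real versions.

Let $m(b,\kappa)$ be the real time after an onset of $B$ at which an incoming spike would put $B$ exactly on its threshold point. As in Lemma~2, $\kappa m$ is analytic, and its limit is
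\[
t_1(b)=-\frac{\ln(1-2b)}{2b}.
\]
This function has a positive derivative. For a large integer $M$, the equation $m=M$ therefore defines an increasing analytic curve $\kappa=\kappa_M(b)$ over a small fixed interval around $b_2$. Along this curve $\kappa(\ell_4-M)\to t_4(b)-t_1(b)$ as $M\to\infty$. By Lemma~3, $\ell_4-M$ changes sign. We show that it cannot jump over zero.

For $v=O(\kappa)$, a step with input adds $v^2+w+\varepsilon-\varepsilon v+O(\kappa^3)$ to $v$. In two such steps the second-order terms containing $\varepsilon$ cancel. The result is two free steps followed by a jump $\kappa+O(\kappa^3)$. Formula (\ref{free}) then gives
\[
\begin{aligned}
\sinh\beta+g(\lambda_1-2+\tau_0)&=\kappa+O(\kappa^3),\\
g(\rho+m)+\sinh\beta&=\kappa+O(\kappa^3).
\end{aligned}
\]
The derivative of $g$ is of exact order $\kappa^2$ here, so
\[
\lambda_1=M+2+\rho-\tau_0+O(\kappa).
\]
Since $\rho-\tau_0$ is not an integer, $\ell_1$ is constant along the curve and $\lambda_1$ is not an integer.

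At $b=b_2$ we have $t_3=t_2$ and $t_4=t_1$. With $z=2b$, Eq.~(\ref{chain}) gives $1/t_1+1/t_2=1$, where
\[
t_1=-\frac{\ln(1-z)}z,\qquad t_2=\frac1z\ln\frac{1+z}{1-z}.
\]
Both functions increase with $z$. At $z=0.68$ we have $t_1<1.68$ and $2.43<t_2<2.44$, so $1/t_1+1/t_2>1$. The root therefore has $z>0.68$, and there $t_2/t_1=t_2-1>1.43>\sqrt2$.

By (\ref{response}), the limiting slopes at $b_2$ are $\partial\lambda_3/\partial\ell_2=-1$ and $\partial\lambda_4/\partial\ell_3=-(t_1/t_2)^2$. On a small enough interval and for large $M$, we thus have
\[
|\partial\lambda_3/\partial\ell_2|<2,\qquad |\partial\lambda_4/\partial\ell_3|<1/2 .
\]
By analyticity the integer latencies have finitely many jumps along the curve. At each jump, $\ell_2$ changes by at most $1$. Then $\lambda_3$ changes by less than $2$, and $\ell_3$ by at most $2$. Finally $\lambda_4$ changes by less than $1$, and $\ell_4$ by at most $1$. Hence $\ell_4=M$ on an open piece of the curve.

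For fixed integer inputs, $\lambda_2$ and $\lambda_4$ decrease strictly with $\kappa$. Choose a point of this piece at which neither is an integer. Keep its value of $\varepsilon$, and call its value of $w_B$ the marginal value.

Now take $w_A>0$ very small, with a noninteger spontaneous latency. The pause then lasts a large number $\Theta$ of iterations. Lower $w_B$ slightly below the marginal value. This preserves $\ell_1,\dots,\ell_4$ and makes $\lambda_3$ a noninteger if it was not one already.

After its last input, $B$ follows (\ref{between}), with $k$ counted from the start of the pause. The time $k_*$ depends continuously on $w_B$ and diverges at the marginal value. Choose an interval of $w_B$ over which $k_*$ runs from $\Theta/4$ to $3\Theta/4$. For large $\Theta$ this interval is arbitrarily close to the marginal value, and $B$ returns arbitrarily close to rest before the next burst. The same burst therefore repeats, and the orbit is regular.

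The sum of $h$ for $B$ is continuous on this interval and equals
\[
\Theta w_B/2+(2k_*-\Theta)\sinh\beta+O(1).
\]
Since $|w_B|\ll\sinh\beta$, it passes from large negative to large positive values. The sum for $A$ does not depend on $w_B$. It is positive and bounded as $\Theta\to\infty$, by (\ref{sum}), the cancellation of logarithms, and the estimate for an isolated neuron. Some $w_B$ makes the two sums equal. Then $\delta_A=\delta_B>0$, and Lemma~1 applies. $\square$

We turn to the network topologies covered by Theorem~1. Every bipartite graph has a $(1,0)$-colouring. This includes chains, square and cubic lattices, and trees with arbitrary degrees. A ring of even length with ten nearest neighbours per neuron has a $(3/5,0)$-colouring, by alternating the classes.

More generally, any graph whose smallest and largest degrees satisfy
\begin{equation}\label{lll}
2e\,(K_{\max}^2+1)\le\exp(2\eta^2K_{\min})
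\end{equation}
has a $(1/2,\eta)$-colouring. To see this, colour the vertices independently by a fair coin. By Hoeffding's inequality, a given vertex violates the condition with probability at most $q=2\exp(-2\eta^2K_{\min})$. This event is independent of all but at most $\Delta=K_{\max}^2$ of the other such events. The Lov\'asz local lemma \cite{alon} states that all the events can be avoided when $eq(\Delta+1)\le1$, which is (\ref{lll}). The theorem therefore covers small-world and scale-free networks of large minimum degree, with hubs up to exponentially larger.

For graphs of bounded degree at stronger coupling, the key fact is that a large group of rapidly firing neurons cannot fall into step.

\emph{Proof of Theorem 2.} Assume for now that $|w_j|\le\nu$, with $\nu$ small. The hypotheses give $\varepsilon<1/2$ and $Z\le4/3$. The first branch of the $v$-map, including its input, is therefore increasing on $[1-Z-\nu,v_0]$. Induction on $k$ shows that
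\[
1-Z-\nu\le v\le P+\varepsilon/\sqrt\alpha+\nu .
\]
It also shows that each spike lasts one or two iterations and ends with $v\ge P-\nu$. Each reset value is then at least $1-Z-\varepsilon\nu$ and at most
\[
-(2-\sqrt\alpha)(1/\sqrt\alpha-\varepsilon)+\varepsilon\nu<0 .
\]

We use three facts.

(F1) An inactive neuron with an active neighbour becomes active within $L$ iterations, where $L$ depends only on $\alpha,\varepsilon,K$. Indeed, its next value is at least $Z[\varepsilon/K-(Z-1)/Z^2]-O(\nu)$, which is positive by (\ref{echo}). Afterwards $v$ grows by at least $v^2-\nu$ per step until it is active.

(F2) Put $D=(L+1)(L+2)$. Without input, $v$ stays negative for $2D$ iterations after a reset, provided $\nu$ is small. This holds because $v/(1-v)<0$ for $v<0$.

(F3) A neuron with $v<0$ is inactive at the next step, because its next value is at most $\nu+\varepsilon<v_0$.

By (F1), if a neuron ends a spike at time $k$, each neighbour either does so too or ends one in $(k,k+L+1]$. We call this the propagation rule.

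We claim that a neuron $i$ which ends a spike at $k$, and ended its previous one in $[k-2D,k)$, ends another in $(k,k+D]$. Suppose some neuron within distance $L+1$ does not end a spike at $k$, and take a nearest one. By the propagation rule it ends a spike in $(k,k+L+1]$. Applying the rule back along a shortest path to $i$ proves the claim in this case.

Otherwise every neuron within distance $L+1$ ends a spike at $k$, with onset at $k-1$ or $k$. Let $m_j$ denote the end of the previous spike of $j$. Consider a neuron $j$ within distance $L$ that has $m_j\ge k-2D$. By (F2) and (F3), some neighbour $j'$ was active at a time $t$ with $m_j<t\le k-2$. By (F1), $t\ge k-1-L$. This activity belongs to an earlier spike of $j'$, so
\[
m_{j'}>m_j,\qquad k-1-L\le m_{j'}\le k-2 .
\]
Starting from $i$ and repeating this step gives $L+1$ strictly increasing integers in a set of $L$ integers. This is impossible, and the claim follows.

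The mismatch at $k_0$ and two uses of the propagation rule give another spike of $i$ within $2L+2\le D$ iterations. By the claim, all its later intervals are at most $D$. If a neuron fires in every window of length $D$, each neighbour fires in every window of length $2D$. Within $4D$ iterations that neighbour satisfies the hypothesis of the claim. Induction on the distance gives the stated windows.

Finally, $w_j$ changes by $O(\mu)$ per iteration, uniformly in the graph. The assumption $|w_j|\le\nu$ therefore holds for a time of order $1/\mu$, which fixes $c_0$. $\square$

In summary, we have proved that networks of nonidentical tonically spiking maps have stable synchronized bursts, with any number of spikes and on graphs of any size. The critical coupling measured in Ref.~\cite{iosk} refers to fixed neuronal parameters. For synaptic coupling, Theorem~1 shows that no positive threshold holds uniformly in those parameters. Along our orbits the slow variables oscillate only by $O(\mu)$, so spike timing alone ends the bursts.

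The results have limits. The orbits are periodic and only local attraction is proved, so they need not be the irregular states seen in the simulations. The constants in Theorem~1 are not estimated, and we do not claim that they admit $\mu=10^{-3}$. In part (a) the parameters must match the colouring. Theorem~2 proves the onset and persistence of rapid firing but not its termination. Electrical coupling and the power-law intermittency of Ref.~\cite{iosk} are not treated here.

\end{document}
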